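\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\p\partial
\def\R{\mathbb R}
\def\XX{\mathcal{X}}
\def\wt{\widetilde}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\aftersubsec}{\hfill\nopagebreak\par\smallskip\noindent}

\begin{document}

\title{Refocusing of geodesics on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete Riemannian manifold is called a $Z^{(x,y)}$-manifold if every
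geodesic issuing from the point $x$ passes through the point~$y$. It is known
to be compact if the arrival times are bounded or the metric is analytic.
For all $n\ge 3$, we construct a smooth $Z^{(x,y)}$-metric on $\R^n$ in which
no geodesic from $x$ returns to~$x$. This answers a question of Bauermeister.
It follows that every connected manifold of dimension at least three is a
Cauchy surface of a spacetime in which a single observer receives all light
rays emitted at one event.
\end{abstract}

\maketitle

\section{Introduction and overview}
Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge 2$
and let $U_x\subset T_xM$ denote the unit sphere at $x\in M$. Metrics are
assumed to be $C^\infty$-smooth and geodesics to have unit speed. One says
that $M$ is a {\it $Y^{(x,y)}_\ell$-manifold\/} if all geodesics issuing from
$x$ arrive at $y\in M$ at the same time $\ell>0$. The standard example is
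the round sphere with a pair of antipodal points. We are interested in what
happens if the geodesics may arrive at different times.

\begin{df}
$(M,g)$ is a {\it $Z^{(x,y)}$-manifold\/} if for every $v\in U_x$ there is a
$t>0$ such that $\exp_x(tv)=y$.
\end{df}

For $x=y$, these are the $Y^x_\ell$- and $Z^x$-manifolds
of~\cite[Chapter~7]{Be}, and Besse's Question~7.70 asks whether the two
classes differ. A $Y^{(x,y)}_\ell$-manifold is a $Y^x_{2\ell}$-manifold, so
it is compact and has finite fundamental group by the theorem of
B\'erard-Bergery~\cite{BB}. The same conclusion holds for approximate
refocusing~\cite{CKS} and even for positive Legendrian isotopies between the
fibres of the co-sphere bundle~\cite{ChNe}, see also~\cite{FLS}.

The strongest results on $Z^{(x,y)}$-manifolds that we are aware of are due
to Bauermeister~\cite{Ba1}. He proved that $M$ is compact with finite
fundamental group if the arrival times are {\it bounded}, and that $M$ is a
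$Y^{(x,y)}_\ell$-manifold if the metric is {\it analytic}. A $Z^x$-manifold is
compact without any such assumptions. The question whether every
$Z^{(x,y)}$-manifold is a $Z^x$-manifold was left open in~\cite[\S 1]{Ba1}.
We show that the answer is negative and that a $Z^{(x,y)}$-manifold need not
even be compact.

\begin{mainthm}
\label{Main}
For every $n\ge 3$, there exist a complete Riemannian metric on $\R^n$, two
points $x\ne y$, and a vector $v_0\in U_x$ with the following properties\/{\rm :}
\begin{itemize}
\item[(i)] The geodesic with initial velocity $v_0$ passes through~$y$.
\item[(ii)] For every compact set $K\subset U_x-\{v_0\}$, there is an
$\ell>0$ such that $\exp_x(\ell v)=y$ for all $v\in K$.
\item[(iii)] No geodesic issuing from $x$ returns to~$x$.
\end{itemize}
In particular, this is a non-compact $Z^{(x,y)}$-manifold which is not a
$Z^x$-manifold.
\end{mainthm}

The exceptional direction in (ii) cannot be avoided, because on an open
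manifold some geodesic from $x$ minimises distance forever and hence has no
conjugate points.

The metric is built on an increasing sequence of balls. The geodesics from
$x$ leave each ball along a Lagrangian sphere in the cotangent bundle of its
boundary. This sphere becomes very complicated, but we arrange that it meets
one cotangent fibre only at the point corresponding to~$v_0$. The rest of it
lies in~$T^*\R^{n-1}$, where any Lagrangian disc can be straightened by a
system of lenses. A growing potential barrier protects the distinguished
fibre in the meantime, see~\S\ref{Mech} and~\S\ref{Lenses}. The resulting beam
is compressed and sent back to $y$ through a thin `optical fibre'
in~\S\ref{Focus} and~\S\ref{Turn}. Some geodesics necessarily leak from this
device. We show in~\S\ref{Check} that for $n\ge 3$ they do not prevent us
from repeating the construction.

Consequences for spacetimes are collected in~\S\ref{Lorentz}. It turns out
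that the existence of an observer meeting all light rays from an event puts
no restrictions on the topology of a Cauchy surface of dimension $n\ge 3$,
see Corollary~\ref{AnyM}.

\section{Convex collars}

\subsection{Rising geodesics}
\label{Rising}
\aftersubsec
Put $m=n-1\ge 2$ and let $S=\R^m\cup\{\infty\}$ be the $m$-sphere. We write
$(q,p)$ for the points of $T^*S$ and denote by $\pi:T^*S\to S$ the projection
and by $o$ the zero covector at~$\infty$. Let us also fix a non-decreasing
smooth function $\chi:\R\to[0,1]$ equal to $0$ near $(-\infty,0]$ and to $1$
near $[1,+\infty)$.

A {\it convex collar\/} is a product $S\times[a,b]$ with a metric of the form
$$
A(q,s)^2\,ds^2+h_s,
$$
where $A>0$ and $h_s$ are Riemannian metrics on $S$ such that $\p_sh_s$ is
positive definite. The coordinate $s$ will be called the {\it height}. If
$\dot s=0$ at some point of a geodesic, then the geodesic equation gives
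\begin{equation}
\label{convex}
2A^2\ddot s=(\p_sh_s)(\dot q,\dot q)>0
\end{equation}
at that point. Thus, the height has no local maxima on geodesics, and a
geodesic that is {\it rising\/} (i.e.\ has $\dot s>0$) at some moment keeps
rising afterwards. No geodesic stays in the collar forever, since its limit
set would contain a geodesic of constant height. Note that convexity imposes
no conditions on the function~$A$.

Parametrise a rising geodesic by $s$ and consider its horizontal momentum
$p=h_s(\dot q,\cdot)$. Solving the equation of the unit co-sphere bundle for
the momentum conjugate to $s$, we see that $(q(s),p(s))$ is a trajectory of
the Hamiltonian
\begin{equation}
\label{reduced}
H_s(q,p)=-A(q,s)\sqrt{1-|p|^2_{h_s}}.
\end{equation}
In particular, if $h_s=w(s)^2k$ for a fixed metric $k$ and a function
$w\ge 1$, then
\begin{equation}
\label{drift}
\Bigl|\frac{d}{ds}|p|_k\Bigr|\le |d_qA|_k
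\quad\text{and}\quad
\Bigl|\frac{dq}{ds}\Bigr|_k\le \frac{A\,|p|_k}{\sqrt{1-|p|_k^2}}
\end{equation}
as long as $|p|_k<1$.

\subsection{Mechanical systems on the sphere}
\label{Mech}
\aftersubsec
The first lemma is a version of Turaev's theorem on approximation by
H\'enon-like maps~\cite{Tu}. We include a proof using the decomposition into
shears familiar from Anders\'en--Lempert theory, cf.~\cite{Fo}.

\begin{lem}
\label{Dense}
Let $\Psi$ be a compactly supported Hamiltonian diffeomorphism of $T^*\R^m$.
On any compact set, $\Psi$ can be $C^1$-approximated by time-$T$ maps of
Hamiltonians $\frac12|p|^2+W(\tau,q)$, where $T>0$ and $W$ has compact
support in $(0,T)\times\R^m$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the semigroup generated by the {\it drifts\/}
$(q,p)\mapsto(q+tp,p)$, $t>0$, and the {\it kicks\/}
$(q,p)\mapsto(q,p+df(q))$, $f\in C^\infty(\R^m)$. The drift with $t=1$
preceded and followed by the kick with $f=-\frac12|q|^2$ is the map
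$J(q,p)=(p,-q)$. Hence, $\mathcal G$ contains $J$ and $J^{-1}=J^3$. Linear
kicks and their conjugates by $J$ generate $\mathrm{Sp}(2m,\R)$, so this
group lies in~$\mathcal G$. Conjugating the kicks with $f=cq_1^d$ by linear
symplectic maps, we see that $\mathcal G$ contains the Hamiltonian flow of
$c\lambda^d$ for every linear form $\lambda$ on $T^*\R^m$ and all $c\in\R$
and $d\ge 1$.

Every polynomial is a linear combination of powers of linear forms.
Approximate a Hamiltonian generating $\Psi$ on a large ball by one that is
polynomial in $(q,p)$ and piecewise constant in time. The Lie--Trotter
product formula then shows that $\Psi$ is a $C^1$-limit of elements of
$\mathcal G$ on the given compact set.

A drift corresponds to $W=0$. A kick is the limit as $\eta\to 0$ of the
time-$\eta$ maps for the potentials $-\eta^{-1}\chi'(\tau/\eta)f(q)$, with
$C^1$-convergence on compact sets. It remains to concatenate the potentials
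and cut them off outside a ball containing the projections of all relevant
trajectories.
\end{proof}

Let us call a closed embedded Lagrangian submanifold $L\subset T^*S$
{\it simple\/} if it meets the fibre $T^*_\infty S$ only at $o$ and this
intersection is transverse. The property is preserved by $C^1$-small
perturbations fixing~$o$.

\begin{lem}
\label{Straighten}
Let $L\subset T^*S$ be a simple Lagrangian, $\Delta\subset L-\{o\}$ a smooth
closed $m$-disc, $F\subset T^*\R^m-L$ a finite set, and $0<\mu<1$. There
exist a metric $k$ on $S$ that is Euclidean on $\{|q|\le 10\}$ and a function
$V$ with compact support in $(0,T)\times S$ and $d_qV(\tau,\infty)\equiv 0$
such that the time-$T$ map $\Phi$ of $\frac12|p|_k^2+V(\tau,q)$ has the
following properties\/{\rm :}
\begin{itemize}
\item[a)] $\Phi(L)$ is simple\/{\rm ;}
\item[b)] $\pi\circ\Phi$ embeds $\Delta$ into $\{|q|<\mu\}${\rm ;}
\item[c)] $\pi\circ\Phi(F)\subset\{3<|q|<\infty\}$.
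\end{itemize}
\end{lem}

\begin{proof}
Since $L$ is simple, $\Delta$ lies in $T^*\R^m$. An isotopy of $L-\{o\}$ with
compact support contracts $\Delta$ to an arbitrarily small disc, and it
extends to a Hamiltonian isotopy of $T^*\R^m$. After an affine symplectic
transformation, the small disc is graphical over a subset of $\{|q|<\mu\}$.
Its complement is connected, so the images of the points of $F$ can then be
moved to $\{|q|>3\}$ without affecting the disc. Thus, (b) and (c) hold for
some compactly supported Hamiltonian diffeomorphism of $T^*\R^m$. These
conditions are $C^1$-open and therefore hold for the time-$T$ map of
$\frac12|p|^2+W$ with some $W$ as in Lemma~\ref{Dense}.

Take a ball in $\R^m$ whose interior contains $\{|q|\le10\}$, the supports of
all $W(\tau,\cdot)$, and the projections of the trajectories starting on
$\Delta\cup F$. Let $k$ be Euclidean on this ball. Choose a smooth function
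$b:S\to[0,1]$ equal to $1$ on the ball and vanishing only at $\infty$, where
it has a non-degenerate minimum. Set
$$
V=W-(a_0+a_1\tau)\,b
\quad\text{and}\quad
E=\tfrac12|p|_k^2+V
$$
with positive constants $a_0$ and $a_1$. The trajectories starting on
$\Delta\cup F$ have not changed, and $o$ is a fixed point.

If $a_1\ge\max|\p_\tau W|$, then $\p_\tau E=\p_\tau W-a_1b\le 0$ and the
energy $E$ does not increase along trajectories. Since $L$ is simple, the
function $b\circ\pi$ on $L$ is comparable to the squared distance to~$o$.
So we can choose $a_0$ such that $E(0,\cdot)\le -b\circ\pi$ on~$L$. As
$W(T,\cdot)=0$, it follows that
$$
(a_0+a_1T)\,b\circ\pi\circ\Phi\ \ge\ -E(T,\Phi(\cdot))\ \ge\ b\circ\pi
\quad\text{on } L.
$$
Hence, $o$ is the only point of $L$ mapped to $T_\infty^*S$ and the
differential of $\pi\circ\Phi|_L$ at $o$ is injective. This proves~(a).

Finally, multiply $V$ by a function of $\tau$ with values in $[0,1]$ that
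vanishes near $0$ and $T$ and equals $1$ outside two very short intervals.
The new map $\Phi$ fixes $o$ and is $C^1$-close to the old one on compact
sets, so (a)--(c) still hold.
\end{proof}

\subsection{Long and short lenses}
\label{Lenses}
\aftersubsec
Mechanical systems describe almost vertical geodesics in wide collars. This
is the paraxial approximation of geometric optics. Suppose that a convex
collar metric $ds^2+h_s$ is given for $s$ near $0$ and let $k$, $V$, $T$,
and $\Phi$ be as in Lemma~\ref{Straighten}. For a large $R$, put
$$
s_1=1+TR^2,\qquad s_2=s_1+6R,\qquad r(s)=R+\arctan s
$$
and define a metric $(A^R)^2ds^2+h_s^R$ on $S\times[0,s_2]$ by
\begin{equation}
\label{long}
\begin{aligned}
h^R_s&=\bigl(1-\chi(Rs)\bigr)h_s+\chi(Rs)\,r(s)^2k,\\
A^R&=1-R^{-2}\,V\bigl(R^{-2}(s-1),q\bigr),
\end{aligned}
\end{equation}
where $V$ is extended by zero.

\begin{lem}
\label{Long}
For large $R$, formula \eqref{long} defines a convex collar which coincides
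with the given one near $s=0$ and in which $\{\infty\}\times[0,s_2]$ is a
geodesic. Let $\Phi^R_s$ be the flow of the Hamiltonian~\eqref{reduced} from
height $0$ to height~$s$. Then $\Phi_s^R\to\Phi$ as $R\to\infty$ in
$C^\infty$ on compact subsets of $\{|p|_{h_0}<1\}$, uniformly in
$s\in[s_1,s_2]$.
\end{lem}

\begin{proof}
The collar is convex because $r'>0$, $\chi'\ge 0$, and $r^2k>h_s$ on
$[0,1/R]$. The point $o$ is fixed by the flow because $d_qA^R=0$ at $\infty$.

For $s\in[0,1/R]$, we have $h_s^R\ge h_0$, and $h_s^R$ is a convex
combination of $h_s$ and $k$ multiplied by a number $\ge 1$. Therefore the
derivatives of \eqref{reduced} in $(q,p)$ are bounded on compact subsets of
$\{|p|_{h_0}<1\}$ independently of $R$, and the flow over this interval tends
to the identity. The same is true for the intervals $[1/R,1]$ and $[s_1,s]$,
on which the Hamiltonian vector field is $O(R^{-2})$. On $[1,s_1]$, we use the
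time $\tau=R^{-2}(s-1)$ and obtain the Hamiltonian
$$
-(R^2-V)\sqrt{1-r^{-2}|p|_k^2}=-R^2+\tfrac12|p|_k^2+V+O(R^{-1}),
$$
where the error estimate holds with all derivatives in $(q,p)$ on compact sets.
\end{proof}

We will also need to convert one narrow beam of geodesics into another
{\it exactly}. This is done by interpolating between solutions of the eikonal
equation, in the spirit of Gluck and Singer~\cite{GS}. For
$Q=\{(q,\sigma)\in\R^m\times[0,1]\mid |q|\le\rho\}$, consider a metric
$$
d\sigma^2+w(\sigma)^2|dq|^2,\qquad 1\le w\le 2.
$$
A smooth function $u$ on $Q$ will be called a {\it $\mu$-eikonal\/} if
$$
\p_\sigma u=\sqrt{1-w^{-2}|d_qu|^2},\qquad
\|d_q^2u\|\le 2,\qquad |d_qu(0,\sigma)|\le\mu .
$$
The gradient of such a function has unit length, so its integral curves are
geodesics.

\begin{lem}
\label{Short}
There are constants $0<\mu_0<\rho<\frac1{100}$, independent of $w$, with the
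following property. If $u_0$ and $u_1$ are $\mu$-eikonals with
$\mu\le\mu_0$, then there is a smooth function $A$ on $Q$ such that
\begin{itemize}
\item[a)] $A=1$ near $\p Q$, $|A-1|\le\frac1{100}$, and
$|d_qA|\le\frac1{100}${\rm ;}
\item[b)] every geodesic of $A^2d\sigma^2+w^2|dq|^2$ starting at a point
$(q,0)$, $|q|\le\mu$, with velocity $\nabla u_0$ stays in
$\{|q|\le 100\mu\}$ and arrives at $\{\sigma=1\}$ with velocity $\nabla u_1$.
\end{itemize}
Moreover, $A$ depends continuously on $u_0$ and $u_1$ in the
$C^\infty$-topology.
\end{lem}

\begin{proof}
Let $\rho$ be small and $\mu_0=\rho/200$. We have
$|d_qu_i|\le 2|q|+\mu\le 3\rho$. The eikonal equation then gives
$\p_\sigma u_i=1+O(\rho^2)$ and $\p_\sigma d_qu_i=O(\rho)$. Adding a constant,
we may assume that $u_0(0,0)=u_1(0,0)$, so that $u_1-u_0=O(\rho^2)$. Put
$$
u=(1-\chi(\sigma))u_0+\chi(\sigma)u_1
\quad\text{and}\quad
a=\frac{\p_\sigma u}{\sqrt{1-w^{-2}|d_qu|^2}}.
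$$
Then $a=1$ for $\sigma$ near $0$ and $1$, $a=1+O(\rho^2)$, and
$d_qa=O(\rho)$. The implied constants depend only on $\chi$ and~$m$. Hence,
$$
A=1+\bigl(1-\chi(2|q|/\rho-1)\bigr)(a-1)
$$
satisfies (a) if $\rho$ is small enough.

On $\{|q|\le\rho/2\}$, we have $A=a$. The gradient of $u$ in the new metric
has unit length there, and its integral curves are geodesics. They satisfy
$|dq/d\sigma|\le 2|d_qu|\le 4|q|+2\mu$. By Gronwall's inequality, those
starting in $\{|q|\le\mu\}$ stay in $\{|q|\le\frac32e^4\mu\}$, and
$\frac32e^4\mu<100\mu\le\rho/2$. This proves~(b).
\end{proof}

Changing the metric as in the lemma will be referred to as inserting a
{\it short lens}. This operation preserves convex collars because it affects
only the function~$A$.

\section{Construction of the metric}

\subsection{Admissible balls}
\label{Adm}
\aftersubsec
Let $B$ be a closed $n$-ball with a Riemannian metric, two distinct interior
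points $x$ and $y$, and a vector $v_0\in U_x$. Suppose that a neighbourhood
of $\p B$ is identified with a convex collar with $A\equiv1$ having $\p B$
as its top. Denote by $P\in\p B$ the point corresponding to $\infty\in S$ and
by $\gamma_0$ the geodesic with initial velocity~$v_0$. It follows
from~\eqref{convex} that geodesics coming from the interior meet $\p B$
transversely.

\begin{df}
The ball $B$ is {\it admissible\/} if the following holds:
\begin{itemize}
\item[(A1)] Every geodesic reaches $\p B$ in finite time.
\item[(A2)] No geodesic from $x$ returns to $x$.
\item[(A3)] $\gamma_0$ ends at $P$ orthogonally to $\p B$, and no other
geodesic from $x$ ends at~$P$. The endpoint map $U_x\to\p B$ is a local
diffeomorphism at~$v_0$.
\item[(A4)] Some maximal geodesic $\beta$ through $y$ misses both $x$ and $P$.
\end{itemize}
\end{df}

\begin{prop}
\label{Step}
Let $B$ be an admissible ball and $D\subset U_x-\{v_0\}$ a closed round disc.
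The metric on $B$ extends to a larger ball $B'=B\cup(S\times[0,s_2])$ so that
\begin{itemize}
\item[1)] $B'$ is admissible with the same $x$, $y$, and $v_0${\rm ;}
\item[2)] $\dist(B,\p B')\ge 1${\rm ;}
\item[3)] there is an $\ell>0$ such that $\exp_x(\ell v)=y$ in $B'$ for all
$v\in D$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~{\rm\ref{Main}}]
Let $B_0$ be the Euclidean unit ball with $x=0$, $P=v_0$, and $y=v_0/2$. It
is admissible, as one can take for $\beta$ a chord through $y$ orthogonal
to~$v_0$. Let $D_i\subset U_x$ be the complement of the open round disc of
radius $1/i$ about~$v_0$. Applying the proposition to $D_1,D_2,\dots$ in turn,
we obtain admissible balls $B_0\subset B_1\subset B_2\subset\cdots$. Their
union is diffeomorphic to $\R^n$. It is complete because every bounded subset
lies in some $B_i$ by~(2). Assertion (i) holds already in $B_0$, assertion
(ii) follows from~(3), and (iii) follows from~(A2), since a geodesic loop
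would be contained in some~$B_i$.
\end{proof}

The rest of this section is the proof of Proposition~\ref{Step}.

\subsection{Focusing the beam}
\label{Focus}
\aftersubsec
Assign to $v\in U_x$ the point $(q,p)\in T^*S$ at which the corresponding
geodesic leaves~$B$. This is a Lagrangian immersion of $U_x$. It is injective
by~(A2), and its image $L$ is simple by~(A3). Let $\Delta\subset L-\{o\}$ be
the image of a round disc slightly larger than~$D$. Let $F$ consist of the two
points of $T^*S$ at which $\beta$ leaves $B$ when traversed in either
direction. By (A4), $F\subset T^*\R^m-L$.

Apply Lemma~\ref{Straighten} to $L$, $\Delta$, $F$, and $\mu=\mu_0/1000$.
Extend the collar of $B$ slightly beyond $\p B=\{s=0\}$ and attach the
collar~\eqref{long}. This defines the ball~$B'$. From now on, the metric will
be changed only in the interior of the {\it slab\/} $S\times[s_1,s_2]$, so
(2) will hold because $A^R=1$ for $s\le 1$.

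It is convenient to multiply the metric on the whole of $B'$ by $R^{-2}$ for
the duration of the proof. We denote the result by $g_\circ$ and introduce the
coordinate $\sigma=(s-s_1)/R\in[0,6]$ on the slab. There
$$
g_\circ=d\sigma^2+w(\sigma)^2k,\qquad w=r/R\ge 1,
$$
and $w\to1$ in $C^\infty$ as $R\to\infty$. The rescaling divides horizontal
momenta by~$R$.

By Lemma~\ref{Long}, the Lagrangian discs $\Phi_{s_1}^R(\Delta)$ converge
smoothly to the graphical disc $\Phi(\Delta)$. So they are graphs of the
differentials of functions converging smoothly. Cutting these functions off
near the boundary, we obtain functions $\phi_R$ on $S$, bounded in $C^\infty$,
such that the geodesics with initial velocities in $D$ enter the slab at
points with $|q|<\mu$ and with rescaled momenta $p=d\phi_R/R$. For large $R$,
the equation $|du|=1$ has a smooth solution $u_0$ on $S\times[0,1]$ with
$u_0(\cdot,0)=\phi_R/R$, and $u_0\to\sigma$ in $C^\infty$.

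For $\zeta\in[3,\frac72]$, let $u^\zeta$ be minus the distance to the point
$(0,\zeta)$ in the metric $d\sigma^2+w^2|dq|^2$. On the box $Q$ from
\S\ref{Lenses}, this function converges smoothly to
$-\sqrt{|q|^2+(\zeta-\sigma)^2}$, uniformly in~$\zeta$. By rotational
symmetry, $d_qu^\zeta(0,\sigma)=0$.

We can therefore fix $R$ so large that $w\le 1.1$ and
\begin{itemize}
\item[(R1)] $\Phi^R_{s_2}(L)$ is simple, so that $g_\circ$ satisfies (A3)
with the point $P'=(\infty,6)\in\p B'$;
\item[(R2)] both ends of the extended geodesic $\beta$ cross the slab over
the set $\{3<|q|<\infty\}$;
\item[(R3)] all geodesics from $x$ enter the slab with $|p|_k\le\frac1{100}$;
\item[(R4)] $u_0$ and all $u^\zeta$ are $\mu$-eikonals on $Q$.
\end{itemize}

Insert in $Q$ the short lens converting $u_0$ into $u^\zeta$ and denote the
resulting metric by~$g^\zeta$. In this metric, the geodesics with initial
velocities in $D$ pass through $(0,\zeta)$. They leave the lens with
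$|p|\le200\mu$ and hence satisfy
\begin{equation}
\label{cone}
|q|\le 300\mu\,(\zeta-\sigma)\quad\text{for } 1\le\sigma\le\zeta
\end{equation}
by~\eqref{drift}. Let us write $g_*$ for the metric $g^\zeta$ with $\zeta=3$
and put $z=(0,3)$. This metric satisfies (A1), as it is obtained by attaching
a convex collar to~$B$.

\subsection{Turning the beam back}
\label{Turn}
\aftersubsec
Choose a maximal geodesic $\beta'\ne\beta$ through $y$ so close to $\beta$
that it also misses $x$ and $P'$ and crosses the slab over
$\{3<|q|<\infty\}$. Let $\wt c$ be a smooth regular curve made of three
parts. It first rises along the vertical geodesic $\{q=0\}$ from height $2$
to height $\frac92$. Then it follows an arc $c\subset S\times(4,5)$ to a point
of $\beta'-\beta$. Finally, it descends along $\beta'$ and follows it
to~$y$. Let $C$ be the compact set of positively oriented unit tangent vectors
to~$c$, including those at its endpoints, and let $\pm C=C\cup(-C)$.

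\begin{lem}
\label{Generic}
The arc $c$ can be chosen so that for the metric $g_*${\rm :}
\begin{itemize}
\item[(C1)] $c$ is embedded, is disjoint from $\beta$ and $\gamma_0$, and
meets the other two parts of $\wt c$ only at the junctions\/{\rm ;}
\item[(C2)] geodesics with initial velocities in $C$ miss $x$, $z$,
and~$P'${\rm ;}
\item[(C3)] no geodesic segment of positive length has both its initial and
final velocities in $\pm C$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first the vectors $\xi_0,\xi_1\in C$ at the two endpoints of~$c$.
These points are not on $\beta$ or $\gamma_0$. The geodesic starting with
$\xi_0$ rises vertically from height $\frac92$ to $(0,6)$, and the one starting
with $\xi_1$ is a part of~$\beta'$. So both satisfy~(C2). The maximal geodesics
tangent to $\xi_0$ and $\xi_1$ are different because only the first one passes
through~$z$. A geodesic cannot have the same velocity twice by~(A1), and it
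can never have two opposite velocities at one point. Thus, (C3) holds for
$\pm\xi_0$ and $\pm\xi_1$.

The remaining conditions concern the interior of~$c$. Each unit tangent vector
there has to avoid the vectors tangent to geodesics through $x$, $z$, or $P'$
and the vectors based on finitely many given geodesics. These sets are smooth
images of manifolds of dimension at most $n$ in the $(2n-1)$-dimensional unit
tangent bundle, so their codimension is at least $n-1>1$. Each pair of unit
tangent vectors at distinct parameter values has to avoid the pairs with a
common base point and the pairs tangent, up to sign, to a common geodesic.
These sets have codimension $n>2$ and $2n-2>2$, respectively.

The smooth arcs with the prescribed infinite jets at the endpoints form a
Baire space. On each compact set of interior parameter values, or of pairs of
distinct such values, our conditions hold for a residual set of arcs by
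(multi)jet transversality. Taking a countable intersection completes the proof.
\end{proof}

Next we make $\wt c$ into a geodesic by a conformal change of the metric.
Let $\kappa$ be its curvature vector, which vanishes outside~$c$. In a tubular
neighbourhood of an arc of $\wt c$ slightly longer than $c$, define
$$
f_\eps(\exp\nu)=\bigl(1-\chi(|\nu|/\eps)\bigr)\langle\kappa,\nu\rangle,
$$
where $\nu$ is a normal vector, and extend this function by zero. For small
$\eps$, its support lies in $S\times(4,5)$ and in the closed
$\eps$-neighbourhood of $c$, and it meets $\wt c$ only in~$c$. Furthermore,
\begin{equation}
\label{thin}
f_\eps=O(\eps)\quad\text{and}\quad df_\eps=O(1).
\end{equation}
Since $\nabla f_\eps=\kappa$ along $\wt c$, this curve is a geodesic of
$e^{2f_\eps}g_*$.

Fix a sequence $\eps_j\to0$ and write $f_j=f_{\eps_j}$. Conjugate points on a
geodesic are isolated. So there are $\zeta_j\searrow 3$ such that
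$z_j=(0,\zeta_j)$ is not conjugate to $y$ along $\wt c$ in the metric
$e^{2f_j}g_*$. The same holds for $e^{2f_j}g^{\zeta_j}$ because $\wt c$ is
disjoint from~$Q$. Inverting the exponential map at $y$ of the latter metric,
we obtain a function $u_j^y$ near $z_j$ with unit gradient and
$du_j^y(z_j)=d\sigma$ such that the geodesics with initial velocities
$\nabla u_j^y$ run close to $\wt c$ and arrive at~$y$.

We now insert a second, much smaller, short lens just below~$z_j$. Embed $Q$
into the slab by the map
$$
(q,\sigma)\longmapsto\bigl(\delta q,\ \zeta_j+\delta(\sigma-3)\bigr),
$$
and divide the pulled back metric by $\delta^2$ and the pulled back functions
$u^{\zeta_j}$ and $u_j^y-u_j^y(z_j)$ by~$\delta$. As $\delta\to0$ with $j$
fixed, these functions converge smoothly to
$$
-\sqrt{w(\zeta_j)^2|q|^2+(3-\sigma)^2}\qquad\text{and}\qquad\sigma-3.
$$
Hence, they are $\mu_0$-eikonals for all small $\delta$, and
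Lemma~\ref{Short} provides a lens converting the first into the second. We
choose $\delta=\delta_j<\eps_j$ so small that, in addition, the geodesics
leaving this lens with velocities $\nabla u_j^y$ do not meet it again on their
way to~$y$. This is possible because $\wt c$ passes through $z_j$ only once.
Let $g_j$ be the metric $e^{2f_j}g^{\zeta_j}$ with the second lens inserted.

By \eqref{cone}, the geodesics with initial velocities in $D$ enter the second
lens at points with $|q|\le900\mu\delta_j\le\mu_0\delta_j$. Therefore they
leave it with velocities $\nabla u_j^y$ and arrive at~$y$. The time of this
arrival depends smoothly on $v\in D$, so it is constant by the first variation
formula. Thus, (3) holds for~$g_j$.

\subsection{Admissibility of the new ball}
\label{Check}
\aftersubsec
It remains to prove that $(B',g_j)$ is admissible for large~$j$. All these
metrics coincide with $g_\circ$ on a fixed neighbourhood of
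$\p B'\cup\beta\cup\gamma_0$. This gives (A4) and the local part of~(A3).
The other conditions will be checked by passing to the limit.

The metrics $g_j$ converge to $g_*$ in $C^\infty$ on compact subsets of
$B'-(c\cup\{z\})$. Near $c$, they converge uniformly and have bounded first
derivatives by~\eqref{thin}. Hence, the accelerations of their geodesics are
uniformly bounded away from~$z$. By the Arzel\`a--Ascoli theorem, a sequence
of $g_j$-geodesics with convergent initial velocities has a subsequence
converging in $C^1$ to a unit speed curve $\gamma$, for as long as $\gamma$
stays in $B'-\{z\}$. This curve has the following property:
\begin{equation}
\label{limit}
\gamma\text{ is a $g_*$-geodesic near every $t$ such that }
\dot\gamma(t)\notin\pm C.
\end{equation}
Indeed, this is clear if $\gamma(t)\notin c$. If $\gamma(t)\in c$ but
$\dot\gamma(t)$ is not tangent to $c$, then $\gamma(t')\notin c$ for all
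$t'\ne t$ close to~$t$. So $\gamma$ consists near $t$ of two geodesic segments
with the same velocity at the junction.

\begin{lem}
\label{Leak}
Let $\gamma_j$ be $g_j$-geodesics, with $j$ in an infinite set, such that
$\dot\gamma_j(0)$ converges to a vector in~$C$. Then for large $j$ the forward
half of $\gamma_j$ reaches $\p B'$ and misses $x$ and~$P'$.
\end{lem}

\begin{proof}
It is enough to show that every subsequence has a further subsequence with
this property. So we may assume that $\gamma_j$ converge to a curve $\gamma$
as above. The closed set $I=\{t\ge0\mid\dot\gamma(t)\in\pm C\}$ contains~$0$.
It is connected, since a gap in it would violate (C3) by~\eqref{limit}. For
$t\in I$, the curve $\gamma$ runs along $c$ in the positive direction, so
$I$ is a compact interval or a point. Afterwards, $\gamma$ is a
$g_*$-geodesic with initial velocity in~$C$. It misses $x$, $z$, and $P'$
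by~(C2) and meets $\p B'$ transversely in finite time. Hence, the
$C^1$-convergence holds all the way to the boundary, and the lemma follows.
\end{proof}

\begin{lem}
The metrics $g_j$ satisfy {\rm (A1)} and {\rm (A2)} for large~$j$.
\end{lem}

\begin{proof}
Extend the height $s$ by zero to~$B$. If (A1) fails for $g_j$, then the unit
vectors whose geodesics stay in $B'$ for all $t\in\R$ form a non-empty compact
invariant set. These geodesics are not contained in $B$, so on one of them the
height attains a positive global maximum. If (A2) fails, there is a geodesic
loop at~$x$. It is not contained in $B$ either, and again the height attains
a positive maximum on it.

Suppose that one of these alternatives occurs for infinitely many~$j$. Denote
the corresponding geodesics by $\gamma_j$ and let the maximum be attained at
$t=0$. Outside $\supp f_j$, the attached collar is still convex, so
$\gamma_j(0)\in\supp f_j$ by~\eqref{convex}. In particular, the $\gamma_j$
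are defined on a common interval around $0$. A subsequence converges there to
a curve $\gamma$ with $\gamma(0)\in c$ on which the height has a maximum at
$t=0$. By \eqref{convex} and \eqref{limit}, $\dot\gamma(0)\in\pm C$. Reversing
the geodesics if necessary, we may assume that $\dot\gamma(0)\in C$. Then
Lemma~\ref{Leak} says that $\gamma_j$ goes on to reach $\p B'$ without passing
through $x$, which is a contradiction in both cases.
\end{proof}

\begin{lem}
For large $j$, the only $g_j$-geodesic from $x$ to $P'$ is~$\gamma_0$.
\end{lem}

\begin{proof}
Suppose that for infinitely many $j$ there is such a geodesic $\gamma_j$ with
initial velocity $v_j\ne v_0$. The velocities of $\gamma_j$ cannot accumulate
at $C$, because then $\gamma_j$ would miss $P'$ by Lemma~\ref{Leak}. They
cannot accumulate at $-C$ either, because then the reversed geodesics would
miss~$x$.

Let $t_j$ be the first time when $\gamma_j$ reaches the level $\sigma=4$. From
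leaving $B$ until $t_j$, it is a rising geodesic in a convex collar. Each of
the two short lenses contributes at most $\frac1{100}$ to
$\int\max_q|d_qA|\,d\sigma$, as this integral is scale invariant. So
$|p|_k\le\frac3{100}$ in the slab up to time $t_j$ by (R3) and~\eqref{drift}.
After passing to a subsequence, the parts of $\gamma_j$ following $t_j$
converge by~\eqref{limit} to a rising $g_*$-geodesic with
$|p|_k\le\frac3{100}$, which must end at~$P'$. Note that $g_*=g_\circ$ for
$\sigma\ge4$.

By the second inequality in~\eqref{drift}, a curve with such momenta moves
horizontally by less than $1$ while crossing the slab. Both lenses lie over
$\{|q|\le\rho\}$ and $P'$ lies over $\infty$, so for large $j$ the geodesic
$\gamma_j$ does not meet the lenses before~$t_j$. It follows that a
subsequence of $\gamma_j$ converges to a $g_\circ$-geodesic from $x$ to~$P'$.
By (R1), this is $\gamma_0$, and so $v_j\to v_0$. However, on a fixed
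neighbourhood of $v_0$ the endpoint maps of $g_j$ and $g_\circ$ coincide and
are injective. Hence, $v_j=v_0$ for large $j$ in the subsequence, a
contradiction.
\end{proof}

The metric $R^2g_j$ with $j$ large enough has all the properties required in
Proposition~\ref{Step}. This completes the proofs of that proposition and of
Theorem~\ref{Main}.

\begin{rem}[Surfaces and the case $x=y$]
The assumption $n\ge3$ is essential for the general position argument in
Lemma~\ref{Generic}. We do not know whether there is a $Z^{(x,y)}$-metric on
the plane. The construction also needs an infinite end to accommodate the
lenses, so it says nothing about Besse's question for $Z^x$-manifolds, which
are compact.
\end{rem}

\section{Lorentz geometry}
\label{Lorentz}

\subsection{Observer-refocusing spacetimes}
\aftersubsec
Following~\cite{Ba1}, a spacetime $\XX$ is called {\it observer-refocusing\/}
if there are an event and a timelike curve in $\XX$ such that every
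future-directed null geodesic from that event meets the curve at a later
moment. It is {\it strongly refocusing\/} if all null geodesics through some
event pass through another one. Low~\cite{Lo} introduced the weaker notion of
a {\it refocusing\/} spacetime (see~\cite{Ba2} for the difference between the
two) and proved that a globally hyperbolic refocusing spacetime has compact
Cauchy surfaces. It is asked in~\cite[\S 3]{Ba1} whether observer-refocusing
spacetimes are strongly refocusing.

\begin{cor}
For every $n\ge3$, there is a static, geodesically complete, globally
hyperbolic spacetime with Cauchy surface $\R^n$ that is observer-refocusing.
It is not refocusing and, in particular, not strongly refocusing.
\end{cor}

\begin{proof}
Let $g$ be the metric from Theorem~\ref{Main}. Since it is complete, the
product $(\R^n\times\R,-g\oplus dt^2)$ is geodesically complete and globally
hyperbolic. The future-directed null geodesics from $(x,0)$ are the curves
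$(\exp_x(tv),t)$, $v\in U_x$, and all of them meet the timelike line
$\{y\}\times\R$. The second assertion follows from Low's theorem.
\end{proof}

\begin{rem}[Plane waves]
Penrose~\cite{Pe} observed that certain plane waves focus all light rays from
an event, with one exception, at a single event, and deduced that they have no
Cauchy surfaces. By Theorem~\ref{Main}(ii), global hyperbolicity does allow
every {\it compact\/} set of non-exceptional rays to be focused, at an event
depending on that set.
\end{rem}

\subsection{Topology of Cauchy surfaces}
\aftersubsec
If a compact segment of the observer's world line meets all the rays, then
the Cauchy surface is compact and has finite fundamental
group~\cite[\S 2]{Ba1}. For an entire world line, there is no such restriction.

\begin{cor}
\label{AnyM}
Every connected manifold $M$ of dimension $n\ge3$ without boundary is a Cauchy
surface of an observer-refocusing globally hyperbolic spacetime.
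\end{cor}

\begin{proof}
Identify $\R^n$ with an open subset of $M$, let $g$ be the metric on $\R^n$
from Theorem~\ref{Main}, and let $g_M$ be a complete metric on~$M$. The set
$$
N=\{(a,t)\in\R^n\times\R\mid \dist_g(x,a)\le|t|+1\}
$$
is compact over every compact interval of the $t$-axis. So there is a smooth
function $\theta:M\times\R\to[0,1]$ equal to $1$ on $N$ whose support lies in
$\R^n\times\R$ and is also compact over compact intervals. Consider the
Lorentz metric $dt^2-g_t$ on $M\times\R$, where
$$
g_t=\theta(\cdot,t)\,g+\bigl(1-\theta(\cdot,t)\bigr)g_M.
$$
For $t$ in a compact interval, the metrics $g_t$ are uniformly equivalent to
the complete metric~$g_M$. Hence, $t$ takes all real values on every
inextendible causal curve, and the slices $M\times\{t\}$ are Cauchy surfaces.
The curves $(\exp_x(tv),t)$, $v\in U_x$, lie in the interior of $N$, where the
metric is $-g\oplus dt^2$. They are therefore the null geodesics from $(x,0)$,
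and each of them meets the timelike line $\{y\}\times\R$ at some $t>0$.
\end{proof}

\end{document}
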